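\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exact rates for random spherical eigenfunctions]{Exact Total Variation Rates for Nonlinear Functionals of Random Spherical Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics, with explicit constants, of the Total Variation distance in the Central Limit Theorem for every polyspectrum of a Gaussian spherical eigenfunction of degree $l$. The rate is $1/l$, except for the orders two and four, where it is $l^{-1/2}$ and $(\log l)^{-3/2}$. The same three regimes govern general nonlinear functionals, discontinuous ones included. For the Defect the term of order $1/l$ cancels, and the distance is $O(l^{-3/2+\eta})$ for every $\eta>0$.

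\smallskip\noindent\textbf{Keywords and Phrases:} Gaussian Eigenfunctions, Polyspectra, Defect, Edgeworth Expansion, Total Variation.

\noindent\textbf{AMS Classification:} 60G60; 60F05, 42C10, 60H07.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $f_l$ be the centred Gaussian field on $\mathbb S^2$ with covariance $P_l(\langle x,y\rangle)$, where $P_l$ is the Legendre polynomial. Isotropic Gaussian fields on the sphere decompose into such eigenfunctions, and statistics of the form $\int G(f_l(x))\,dx$ serve to test the Gaussianity of spherical data. The basic examples are the \emph{polyspectra}
\[
h_{l;q}=\int_{\mathbb S^2}H_q(f_l(x))\,dx,
\]
with $H_q$ the Hermite polynomials, the excursion areas, and the \emph{Defect}, for which $G=\operatorname{sign}$. Throughout, $dx$ is the uniform \emph{probability} measure and $l\to\infty$ through \emph{even} integers.

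Write $m_q=\frac12\int_{-1}^1P_l^q$, so that $\Var(h_{l;q})=q!\,m_q$, and let $\mathcal J_0$ be the Bessel function. Then $m_2=1/(2l+1)$, and by \cite{MW11,MW}
\begin{equation}\label{mq}
m_4\sim\frac{3\log l}{2\pi^2l^2},\qquad
l^2m_q\to c_q=\int_0^\infty \mathcal J_0(t)^q\,t\,dt\quad(q=3,\ q\ge5).
\end{equation}
Marinucci and Wigman \cite{MW} proved a quantitative Central Limit Theorem for $h_{l;q}$ under the condition $c_q>0$. Grotto, Maini and Todino \cite{GMT} showed that this condition always holds. The rates were improved by Marinucci and Rossi \cite{MR}, whose Total Variation bounds are
\[
l^{-1/2}\ \ (q=2,3),\quad (\log l)^{-1}\ \ (q=4),\quad l^{-1/4}\log l\ \ (q=5,6),\quad l^{-1/4}\ \ (q\ge7).
\]
The case $q=2$ concerns a chi-square variable and is classical. For $q=3$ the order $1/l$ follows from \cite{MW} and the optimal fourth moment theorem \cite{NP15}.

Less is known for general $G$. When the second Hermite coefficient is nonzero, \cite{MR} gives the rate $l^{-1/2}$ in Wasserstein distance. Caramellino, Giorgio and Rossi \cite{CGR} obtained $l^{-1/2+\eta}$ in Total Variation when $G$ is also smooth; they left open indicator functions and higher Hermite ranks. For the Defect, Rossi \cite{Ros} proved a Wasserstein bound which decays more slowly than any power of $l$.

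\subsection{Statement of the main results}
Let $Z$ be a standard Gaussian variable, with density $\varphi$. For $G$ with $\E G(Z)^2<\infty$ put $J_q=\E[G(Z)H_q(Z)]$ and
\[
X[G]=l\int\big(G(f_l(x))-J_0\big)dx,\qquad
\Delta_l(G)=d_{TV}\Big(\frac{X[G]}{\sqrt{\Var X[G]}},Z\Big).
\]
We always assume that $G$ is not almost everywhere affine, as otherwise $X[G]=0$. Set $e_3=\E|H_3(Z)|$, $s_4=\pi^3\sum_{L\ge0}(2L+1)P_L(0)^6$, and $s_q=0$ for odd $q$. For even $q\ge6$ set
\[
s_q=\frac{\binom q{q/2}^{3/2}}{4\pi^2c_q^{3/2}}\int_{\mathbb R^2\times\mathbb R^2}\big(\mathcal J_0(|y|)\mathcal J_0(|z|)\mathcal J_0(|y-z|)\big)^{q/2}dy\,dz.
\]

\begin{theorem}\label{main}
We have $\Delta_l(H_2)\sim\frac{e_3}{6}\,l^{-1/2}$ and $\Delta_l(H_4)\sim\frac{e_3s_4}{12}(\log l)^{-3/2}$. For $q=3$ and every $q\ge5$,
\[
\Delta_l(H_q)\sim\frac1{2l}\,\E\Big|\frac{s_q}6H_3(Z)+\frac{q^2}8H_4(Z)\Big|.
\]
\end{theorem}

This is a special case of a result on general functionals. Call $G$ \emph{regular} if
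\[
\E|G(Z)|^p<\infty\ \text{ for all }p<\infty,\qquad \sum_{q>Q}\frac{J_q^2}{q!}=O(Q^{-1/2}).
\]
Polynomials, indicators of intervals and Lipschitz functions are regular, as are their linear combinations.

\begin{theorem}\label{general}
\begin{enumerate}[\upshape(i)]
\item If $\E G(Z)^2<\infty$ and $J_2\ne0$, then
\[
\Delta_l(G)=\frac{e_3}6\Big|1+\frac{3J_4}{4J_2}\Big|\,l^{-1/2}+o(l^{-1/2}).
\]
\item If $G$ is regular and $J_2=0\neq J_4$, then $\Delta_l(G)\sim\frac{e_3s_4}{12}(\log l)^{-3/2}$.
\item Let $G$ be regular with $J_2=J_4=0$, and let $k_3,k_4$ be the third and fourth cumulants of $X[G]/\sqrt{\Var X[G]}$. For every $\eta>0$, the law of this variable is within $O(l^{-3/2+\eta})$, in Total Variation, of the signed measure with density
\[
\Big(1+\frac{k_3}6H_3+\frac{k_4}{24}H_4\Big)\varphi .
\]
Moreover $k_3=O(1/l)$ and $lk_4\to3\beta^2$, where
\[
\beta=\frac{\sum_q J_q(qJ_q+J_{q+2})c_q/q!}{\sum_q J_q^2c_q/q!}
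\]
and the sums run over $q=3$ and $q\ge5$. Hence $\Delta_l(G)=O(1/l)$, and this order is exact when $\beta\ne0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{defect}
The Defect satisfies $\Delta_l(\operatorname{sign})=O(l^{-3/2+\eta})$ for every $\eta>0$.
\end{theorem}

We expect the exponent $3/2$ to be optimal, because one term of the fourth cumulant is a Wigner $6j$ coefficient with amplitude of order $l^{-3/2}$. We do not prove this lower bound.

\subsection{On the proofs of the main results and outline of the paper}
Section \ref{s:cum} treats the cumulants. We read each diagram as a contraction of $SO(3)$-invariant tensors and bound it by operator norms, in the spirit of Mingo and Speicher \cite{MS}. This retains the cancellations that are lost on replacing $P_l$ by $|P_l|$. The fourth cumulant is dominated by the diagrams which are disconnected by cutting two edges. For cubic vertices this mechanism goes back to Amit and Roginsky \cite{AR}; see also \cite{BD}.

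For discontinuous $G$ we cannot sum the diagrams term by term. We therefore expand only between clusters of nearby points, and remove the constraints between clusters by Mayer's device from statistical mechanics. Clustering is a familiar tool in the study of zeros of Gaussian processes; see e.g.\ \cite{Ga}.

Section \ref{s:edge} passes from cumulants to Total Variation. Edgeworth expansions in this metric are available on finite sums of Wiener chaoses \cite{MPS,Man}. Our functionals have one Malliavin derivative, by an observation of \cite{MRZ}, but in general not two \cite{Mai}. We treat low frequencies by a martingale argument (compare \cite{FGR}). At high frequencies we use stratification \cite{DLS}, along a random direction in which the functional moves at unit speed while the field moves at speed $l^{-1/2}$.

Section \ref{s:24} proves parts (i) and (ii) of Theorem \ref{general} by Stein's method, following the approach of \cite{NP09}. Theorems \ref{main} and \ref{defect} are deduced in Section \ref{s:app}. Two lemmas on Legendre polynomials are proved in the Appendix.

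\subsubsection{Some conventions}
We write $A\ll B$ for $A=O(B)$, and $A\la B$ if $A=O(l^\eta B)$ for every $\eta>0$. Constants may depend on $G$ and on fixed orders and exponents. Unless stated otherwise, $\|\cdot\|_p$ refers to Gaussian measure. We write $D$ for the gradient, $\cL$ for the Ornstein--Uhlenbeck generator and $I_q$ for multiple integrals. The product and diagram formulae, hypercontractivity and the basic facts of Stein's method are used as in \cite{NP}.

\section{Cumulants of functionals with $J_2=J_4=0$}\label{s:cum}

\subsection{Some preliminaries}
Let $N=2l+1$, and let $\cH=\mathbb R^N$ carry the irreducible representation of $SO(3)$. We have $f_l(x)=\langle a,u_x\rangle$, where $a$ is a standard Gaussian vector in $\cH$ and the unit vectors $u_x$ satisfy
\[
\langle u_x,u_y\rangle=P_l(\langle x,y\rangle),\qquad u_{\rho x}=\rho u_x\quad(\rho\in SO(3)),\qquad u_{-x}=u_x .
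\]
Accordingly we use the distance $d(x,y)=\arccos|\langle x,y\rangle|$. Put
\[
T_q=l\int u_x^{\otimes q}dx,\qquad Y_q=X[H_q]=I_q(T_q),\qquad \lambda_q(L)=\frac12\int_{-1}^1P_l^qP_L .
\]
The numbers $\lambda_q(L)\ge0$ are the eigenvalues of the kernel $P_l(\langle x,y\rangle)^q$, with multiplicities $2L+1$. Note that $\lambda_0(L)=1_{L=0}$, $\lambda_1(L)=1_{L=l}/N$, $\lambda_q(0)=m_q$, $\lambda_q(l)=m_{q+1}$, and $\sum_L(2L+1)\lambda_p\lambda_q=m_{p+q}$.

For a finite set or tuple $A$ of points, let $\Pi_A$ be the orthogonal projection onto $\cH_A=\operatorname{span}\{u_x:x\in A\}$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{leg}
Uniformly in $L$ and in $q\ge5$,
\[
\lambda_2(L)\le 1/N,\qquad\lambda_3(L),\lambda_4(L)\ll l^{-2}\log l,\qquad \lambda_q(L)\ll 1/(ql^2).
\]
Also $\sum_L(2L+1)\lambda_2\lambda_3^2\ll l^{-4}$ and $\sum_L(2L+1)(l\lambda_2)^3\to s_4/(8\pi^3)$.
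\end{lemma}

\begin{lemma}\label{loc}
If $A,B\subset\mathbb S^2$ have at most $n$ points each, then
$\|\Pi_A\Pi_B\|_{op}\le C_n(1+l\,d(A,B))^{-1/2}$.
\end{lemma}

By Lemma \ref{leg} and \eqref{mq}, the $q$th chaos component of $X[G]$ has variance
\begin{equation}\label{sq}
\sigma_q^2=\frac{J_q^2}{q!}\,l^2m_q\ll\frac1q\,\frac{J_q^2}{q!}\qquad\text{uniformly in }q\ne2,4 .
\end{equation}
In particular $DX[G]\in L^2$ for every square integrable $G$.

We denote by $\|S\|$ the Euclidean norm of a tensor. A splitting of its indices into two nonempty groups turns $S$ into an operator, called a \emph{flattening}, and $\|S\|_*$ is the largest operator norm of a flattening. By Schur's lemma, invariant tensors of order one vanish and those of order two are multiples of the identity. It also gives, for any tensor $S$ of order $e\ge1$ and any set $A$ of at most $m$ points,
\begin{equation}\label{schur}
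\int_{SO(3)}\|\Pi_{\rho A}^{\otimes e}S\|^2d\rho\le\frac mN\|S\|^2,
\end{equation}
as one sees by keeping the projection on the first index only. If $S$ is invariant, the integrand is constant.

\begin{lemma}\label{tens}
Let $p,q\ge3$ and $1\le r\le\min(p,q)$. The bounds {\upshape(a)} and {\upshape(b)} below are uniform in $p,q,r$.
\begin{enumerate}[\upshape(a)]
\item $\|T_q\|\la1$, and all flattenings of $T_q$ have norm $\la l^{-1/2}$, except the $(2,2)$ flattening of $T_4$.
\item $\|T_p\otimes_rT_q\|\la l^{-1/2}$ if $p+q>2r$ and $(p,q,r)\ne(4,4,2)$.
\item $\|T_p\otimes_rT_q\|\la l^{-1}$ if $p,q\ne4$, $r\ge2$ and $p+q-2r\ge3$.
\item $\|\Pi_{\{x,y\}}^{\otimes q}T_q\|\ll l^{-1}$ uniformly in $x,y$, if $q\ne4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|T_q\|^2=l^2m_q$. By Schur's lemma the $(1,q-1)$ flattening has norm $N^{-1/2}\|T_q\|$. The $(i,j)$ flattening is $lE_j^*E_i$, where $(E_iS)(x)=\langle S,u_x^{\otimes i}\rangle$ and $\|E_i\|_{op}^2=\max\lambda_i$. Lemma \ref{leg} thus settles the case $i\ge2$, $j\ge3$.

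(b) Let $p\le q$, so that $r<q$. Bound the contraction by $\|T_p\|$ times the norm of a flattening of $T_q$. If $(q,r)=(4,2)$, then $p=3$ and we exchange the two roles.

(c) With $i=p-r\le j=q-r$, the squared norm is $l^4\sum(2L+1)\lambda_r^2\lambda_i\lambda_j$. For $i\in\{0,1\}$ it equals $l^4m_p^2m_{i+j}$. For $i\ge2$ and $r\ge3$ it is at most $l^4m_{i+j}\max\lambda_r^2$. Otherwise $r=2$ and $i,j\ge3$, and it is at most $l^4m_4\max\lambda_i\lambda_j$. Each expression is $\la l^{-2}$.

(d) For $q\ge5$ the norm is at most $l\int|\Pi_{\{x,y\}}u_z|^qdz\ll1/l$, by Lemma \ref{loc}. For $q=3$ we have $T_3(u_x,u_x,\cdot)=lm_3u_x$. Put $P=\langle u_x,u_y\rangle$; we may assume $P<1$. In the orthonormal basis $(u_x\pm u_y)/\sqrt{2\pm2P}$, the nonzero entries of $T_3$ are then $lm_3(2+6P)(2+2P)^{-3/2}$ and $lm_3(2+2P)^{-1/2}$. Finally $1+P\gg1$, by \eqref{martin} and Bernstein's inequality $P\ge1-l\,d(x,y)$.
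\end{proof}

\subsection{Cumulants of $X[G]$}
It will be useful to allow several fields. Let $\mathbf f=(f^{(1)},\dots,f^{(r)})$ consist of independent copies of $f_l$. Call $g:\mathbb R^r\to\mathbb R$ \emph{admissible} if it lies in every $L^p$, $p<\infty$, and has no component in the chaoses of order $0$, $2$ and $4$. Put $X[g]=l\int g(\mathbf f(x))dx$.

\begin{proposition}\label{cum}
For $n\ge3$ and admissible $g_1,\dots,g_n$,
\[
|\cum(X[g_1],\dots,X[g_n])|\la l^{-\lceil n/2\rceil/2}\prod_i\|g_i\|_{2n},
\]
with constants independent of the $g_i$. For $n=3$ this holds with $\ll$ in place of $\la$.
\end{proposition}

\begin{proposition}\label{cum4}
Let $G:\mathbb R\to\mathbb R$ be admissible, $X=X[G]$, and $B_l=\frac12\E[(|a|^2-N)X^2]$. Then
\[
|\cum_4(X)-6B_l^2/N|\la l^{-5/4}.
\]
If $G$ is odd, the bound improves to $l^{-3/2}$.
\end{proposition}

\subsection{Proof of Propositions \ref{cum} and \ref{cum4}}

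\subsubsection{Networks}
A \emph{simple} tensor is one of the $T_q$ with $q=3$ or $q\ge5$; its \emph{size} is $1$. A \emph{compound} tensor of size $m\ge2$ and order $e\ge0$ is one of the form
\[
T=l^m\int_{(\mathbb S^2)^m}\tau(\mathbf x)\,d\mathbf x,\qquad \tau(\mathbf x)\in\cH_{\mathbf x}^{\otimes e},\quad \tau(\rho\mathbf x)=\rho\,\tau(\mathbf x),
\]
whose \emph{mass} $w=l^m\int\|\tau(\mathbf x)\|d\mathbf x$ is $O(l^{2-m})$. Both kinds are invariant. Testing a compound tensor against $S$ or $S_1\otimes S_2$, averaging over rotations and using \eqref{schur}, we get
\begin{equation}\label{comp}
\|T\|\ll wl^{-1/2}\quad(e\ge1),\qquad \|T\|_*\ll wl^{-1}\quad(e\ge2).
\end{equation}
A \emph{network} is a multigraph without loops, each vertex of which carries a simple or compound tensor with one index for each incident edge. Its \emph{value} is the contraction along all the edges. Its size is the sum of the sizes of its vertices.

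\begin{lemma}\label{exp}
If the $g_i$ are admissible and $\|g_i\|_{2n}\le1$, then their cumulant $\cum(X[g_1],\dots,X[g_n])$ is a linear combination of values of connected networks of size $n$. The number of terms, the coefficients and the numbers of edges are bounded in terms of $n$ and $r$.
\end{lemma}

\begin{proof}
Fix $R$ with $nC_nR^{-1/2}\le1/2$. Given $x_1,\dots,x_n$, split the indices into \emph{clusters}, the connected components of the relation $d(x_i,x_j)\le R/l$. For a cluster $C$ write
\[
U_C=\prod_{i\in C}g_i(\mathbf f(x_i))=\sum_e\frac{I_e(\tau_{C,e})}{e!}.
\]
Here $\tau_{C,e}\in(\cH_{\mathbf x_C}\otimes\mathbb R^r)^{\otimes e}$, and $\|\tau_{C,e}\|\le\sqrt{e!}$ since $\|U_C\|_2\le1$. The diagram formula reads
\begin{equation}\label{diag}
\E\prod_CU_C=\sum_{(k_{CC'})}\frac{\operatorname{Contr}_k\big((\tau_{C,e_C})_C\big)}{\prod_{\{C,C'\}}k_{CC'}!},\qquad e_C=\sum_{C'\ne C}k_{CC'},
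\end{equation}
where $k_{CC'}\ge0$ indices are contracted between $C$ and $C'$.

Put $\theta_{CC'}=\|\Pi_{\mathbf x_C}\Pi_{\mathbf x_{C'}}\|_{op}$. By the Cauchy--Schwarz inequality and $e_C!\le n^{e_C}\prod_{C'}k_{CC'}!$, a term of \eqref{diag} is at most $\prod(n\theta_{CC'})^{k_{CC'}}$ in modulus. Lemma \ref{loc} gives $n\theta_{CC'}\le1/2$. So the series converges absolutely, and \eqref{diag} follows from the polynomial case by approximating each $U_C$ in $L^{2n}$.

The indicator that a given partition is the partition into clusters equals $\prod_C\chi_C\prod_{\{C,C'\}}s_{CC'}$. Here $\chi_C$ indicates that $\mathbf x_C$ is connected, and $s_{CC'}$ that $d(\mathbf x_C,\mathbf x_{C'})>R/l$. Whenever $k_{CC'}\le4$, write $s_{CC'}=1+(s_{CC'}-1)$ and expand. Call the pair $\{C,C'\}$ \emph{free} if $k_{CC'}\le4$ and the summand $1$ is chosen, and \emph{tied} otherwise. Tied pairs join the clusters into connected \emph{groups}.

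Fix the partition, the set of tied pairs, and the multiplicities of the free pairs. Fix also a basis vector of $\mathbb R^r$ on each edge between different groups. There are $O(1)$ choices. Within a group of $m$ points, perform the internal contractions and sum over the multiplicities of the tied pairs. This gives an equivariant tensor $\tau(\mathbf x)$, and the estimate above yields
\[
\|\tau(\mathbf x)\|\ll\prod_C\chi_C\prod_{\text{tied}}\big(1+l\,d(\mathbf x_C,\mathbf x_{C'})\big)^{-5/2}.
\]
Integration along a spanning tree gives $\int\|\tau\|\ll l^{-2(m-1)}$. No constraint links different groups, so they can be integrated separately. A group with $m\ge2$ produces a compound tensor. A single point of degree $e$ produces a bounded multiple of $T_e$. This multiple vanishes for $e=0,2,4$ by admissibility, and $T_1=0$.

Thus $\E\prod X[g_i]$ is a sum over networks. The same expansion, with the same $R$, holds for every subproduct, and each term factorizes over its connected components. By the relation between moments and cumulants, the cumulant is the sum of the connected terms.
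\end{proof}

A network with a bridge has value zero, since either side of the bridge is an invariant vector. We discard such networks from now on.

\subsubsection{Proof of Proposition \ref{cum} for $n\ge4$}
A network with one vertex has value $O(l^{2-n})$, which suffices. Consider next a connected graph without cut vertices, and two of its vertices $s\ne t$. The vertices can be ordered from $s$ to $t$ so that every other vertex has both an earlier and a later neighbour. This is the $st$-numbering of \cite{LEC}, applied after adding the edge $st$. Contracting in this order, the tensor $S$ formed by all the vertices except $t$ satisfies
\begin{equation}\label{st}
\|S\|\le\|T^{(s)}\|\prod_{v\ne s,t}\|T^{(v)}\|_* ,
\end{equation}
where $T^{(v)}$ is the tensor at $v$.

For bookkeeping, multiply each tensor of size $m$ by $l^{m/4}$. We claim that the value then becomes $\la1$. Call a vertex \emph{light} if $\|T\|\la1$ and $\|T\|_*\la l^{-1/4}$. A compound vertex now has mass $O(l^{2-3m/4})$, so it is light by \eqref{comp}. A simple vertex has $\|T\|\la l^{1/4}$ and $\|T\|_*\la l^{-1/4}$.

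As long as there is a cut vertex, choose an end block, with cut vertex $t$. Contract its other vertices into an invariant tensor $S$ of order $e'\ge2$, and absorb $S$ into $t$. We check inductively that every vertex which has absorbed a block is light. By \eqref{st}, $\|S\|\la1$ unless $S$ is a single untouched simple vertex, in which case $\|S\|\la l^{1/4}$ and $e'\ge3$. There are two cases.
\begin{itemize}
\item If $t$ is compound, \eqref{schur} shows that its mass is multiplied by $O(l^{-1/2}\|S\|)\la l^{-1/4}$. It stays light, and now $\|T\|\la l^{-1/4}$.
\item If $t$ carries a multiple of $T_q$, then $T_q$ is replaced by $cT_{q-e'}$, where $c=\langle S,u_x^{\otimes e'}\rangle=l^{-1}\langle S,T_{e'}\rangle$. As $\|T_2\|\ll l^{1/2}$, we have $|c|\la l^{-1/2}$ if $e'=2$, and $|c|\la l^{-3/4}$ if $e'\ge3$. If the remaining degree is at least $3$, this gives $\|T\|\la l^{-1/4}$. If it is $2$, then $t$ has absorbed two blocks or a block with $e'\ge3$, because its original degree was not $4$. The accumulated factor is then $\la l^{-3/4}$, and $t$ is light since $\|T_2\|_*\ll1$.
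\end{itemize}

We end with $k\ge2$ vertices and no cut vertex. By \eqref{st} the value is $\la\|T^{(s)}\|\,\|T^{(t)}\|\,l^{-(k-2)/4}$ for any $s\ne t$. This is $\la1$ if $k\ge4$. If $k=3$, some vertex is light because $n\ge4$, and we take it as $s$. If $k=2$, either both vertices are light or one is an untouched simple vertex. In the latter case the other has degree at least $3$ and accounts for size at least $3$. It therefore has $\|T\|\la l^{-1/4}$, and the claim follows.

Before rescaling, every elementary estimate used was an integer power of $l^{1/2}$, up to factors $l^\eta$. Their product is such a power, and we have shown that it is at most $l^{-n/4}$. It is therefore at most $l^{-\lceil n/2\rceil/2}$. \qed

\subsubsection{Proof of Proposition \ref{cum} for $n=3$}
A single vertex has value $O(1/l)$. So has a network with sizes $(2,1)$, by Lemma \ref{tens}(d). Three simple vertices with edge multiplicities $i\le j\le k$ give $l^3\sum(2L+1)\lambda_i\lambda_j\lambda_k$. If $i\le1$, this equals $l^3m_{i+j}m_{i+k}\ll1/l$, because $i+j$ and $i+k$ are degrees of simple vertices.

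If $i\ge2$, then $j\ge3$. The case $(2,3,3)$ is in Lemma \ref{leg}. In the remaining cases we can choose $p_1,p_2,p_3\ge1$ with $\sum1/p_\nu=2$ and $ip_1,jp_2,kp_3>4$. Young's convolution inequality and \eqref{martin} then bound the value by $O(l^3\prod l^{-2/p_\nu})=O(1/l)$. \qed

\subsubsection{Proof of Proposition \ref{cum4}}
Consider first the networks which are disconnected by removing two edges. Simple vertices have degree at least $3$, so the cut separates the four points into two pairs. This pairing is unique: two different such pairings would force four simple vertices with at most four edges in all.

Fix the pairing $12|34$, and sum all the terms of Lemma \ref{exp} in which every pair across the cut is free and exactly two edges cross. Ordering these two edges, we get $\frac12\langle\Sigma,\Sigma\rangle$, where $\Sigma$ is the sum of all two-point terms with two ordered open indices. (Terms with a disconnected side vanish.) Within one side, the tied and free terms recombine into the indicator of separation. The product formula therefore identifies $\frac12I_2(\Sigma)$ as the second chaos component of $X^2$. By invariance,
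\[
\Sigma=\E[X^2(a\otimes a-\mathrm{Id})]=\frac{2B_l}N\,\mathrm{Id}.
\]
The three pairings thus contribute exactly $6B_l^2/N$.

In the other networks every cut has at least three edges. Those with sizes $(4)$ or $(3,1)$ are $O(l^{-3/2})$, by the mass bound and \eqref{comp}. A compound tensor of size $2$ and order $e$ satisfies, by Lemma \ref{loc},
\[
\|T\|^2\ll\sup_{\mathbf x,\mathbf y}\int\|\Pi_{\mathbf x}\Pi_{\rho\mathbf y}\|_{op}^e\,d\rho\la l^{-\min(e,4)/2}.
\]
So sizes $(2,2)$ give $\la l^{-3/2}$. For sizes $(2,1,1)$, Lemma \ref{tens}(d) gives $O(l^{-2})$ if the simple vertices are not adjacent. If they are adjacent, Lemma \ref{tens}(b) gives $\la l^{-1/2-\min(e,4)/4}\le l^{-5/4}$. When $G$ is odd, $e$ must be even, and this bound is $l^{-3/2}$.

It remains to treat four simple vertices. If the graph has no perfect matching, it is a star, with value $l^4m_im_jm_k\ll l^{-2}$. If some perfect matching contains a multiple edge, Lemma \ref{tens}(b),(c) and the Cauchy--Schwarz inequality give $\la l^{-3/2}$.

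Otherwise we may assume that $12$ and $34$ are single edges. If $13$, say, were multiple, then $24$ would be absent. Then $23$ would be multiple and $14$ absent, leaving vertex $4$ with degree one. So all edges are single, and the graph is the tetrahedron. Now $T_3/\|T_3\|$ is, up to a phase, Wigner's $3j$ tensor, so the value has modulus
$\|T_3\|^4\big|\left\{\begin{smallmatrix}l&l&l\\ l&l&l\end{smallmatrix}\right\}\big|$ (see \cite{VMK}). This $6j$ coefficient is $O(l^{-3/2})$, by the Ponzano--Regge formula proved by Roberts \cite{Rob}. \qed

\section{The Edgeworth expansion for $J_2=J_4=0$}\label{s:edge}

\subsection{Three lemmas}
In this section $G$ is regular with $J_0=J_2=J_4=0$. Write $X=X[G]$, $\sigma^2=\Var X$ and $\kappa_n=\cum_n(X)$. By \eqref{sq} and the positivity of the $c_q$, we have $1\ll\sigma\ll1$. Let $\mu$ be the signed measure with Fourier transform
\[
\hat\mu(t)=e^{-\sigma^2t^2/2}\big(1+\kappa_3(it)^3/6+\kappa_4(it)^4/24\big).
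\]

For $0<\eps\le1$, let $G_\eps=(2e^{\eps^2\cL}-e^{2\eps^2\cL})G$ and $X_\eps=X[G_\eps]$. Thus $J_q$ is multiplied by $1-(1-e^{-q\eps^2})^2$. The function $G_\eps$ is smooth and admissible, and Mehler's formula gives $\|G_\eps^{(j)}\|_p\ll\eps^{-j}$ for $j\ge0$. By Proposition \ref{cum}, $X$ and $X_\eps$ are bounded in every $L^p$. Summing \eqref{sq} over dyadic ranges of $q$ and using regularity, we obtain
\begin{equation}\label{approx}
\begin{gathered}
\|X-X_\eps\|_2\ll\eps^{3/2},\qquad\|D(X-X_\eps)\|_2\ll\eps^{1/2},\\
\|\cL^{-1}(X-X_\eps)\|_2\ll\eps^{7/2},\qquad\|D^2X_\eps\|_2\le\|\cL X_\eps\|_2\ll\eps^{-1/2}.
\end{gathered}
\end{equation}

\begin{lemma}[Low frequencies]\label{low}
Uniformly for $|t|\le l^{1/6}$, we have $|\E e^{itX}-\hat\mu(t)|\la l^{-3/2}$.
\end{lemma}

The next two lemmas hold uniformly for $l^{-4}\le\eps\le l^{-1/2}$.

\begin{lemma}[Smoothing]\label{compare}
For $h\in C^3_b(\mathbb R)$,
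\[
|\E h(X)-\E h(X_\eps)|\la\eps^3(\|h''\|_\infty+\|h'''\|_\infty).
\]
\end{lemma}

\begin{lemma}[High frequencies]\label{high}
Fix $k\ge1$ and $0<\eta<1/2$, and put $\nu=l^{-1/2+\eta}/\eps$. For $h\in C_b^k(\mathbb R)$,
\[
|\E h^{(k)}(X_\eps)|\la l^{-3/2}\|h^{(k)}\|_\infty+\nu^k\|h\|_\infty .
\]
Moreover $d_{TV}(X,X_\eps)\la l^{-3/2}+\eps^{1/2}$.
\end{lemma}

\subsection{Proof of Lemma \ref{low}}
Realize $a$ as the value at time $1$ of a Brownian motion in $\cH$, and let $\mathcal F_k$ be its past at time $k/l$, for $0\le k\le l$. Put
\[
M_k=\E[X|\mathcal F_k],\qquad d_k=M_{k+1}-M_k,\qquad v_k=\Var(X-M_k).
\]
By Mehler's formula, $M_k$ is of the form $X[g]$ with $g$ admissible and $\|g\|_p\le\|G\|_p$. By \eqref{sq}, $\E d_k^2=v_k-v_{k+1}\le l^{-1}\sum q\sigma_q^2\ll1/l$. Proposition \ref{cum} then gives $\|d_k\|_p\la l^{-1/4}$ for every $p$.

Define $A_{k,n}$ by the identity of formal power series
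\[
\sum_nA_{k,n}z^n=\E\big[e^{z(X-M_k)-z^2v_k/2}\,\big|\,\mathcal F_k\big].
\]
Let $Y,Y'$ be copies of $X-M_k$ which are conditionally independent given $\mathcal F_k$. They are centred and uncorrelated, with variance $v_k$. Hence $\E A_{k,n}^2$ is the coefficient of $z^nz'^n$ in
\[
\exp\sum_{i+j\ge3}\cum_{i,j}(Y,Y')\frac{z^iz'^j}{i!\,j!}.
\]
Proposition \ref{cum}, with three independent fields, gives $\|A_{k,n}\|_2\la l^{-n/4}$.

Now put
\[
\Theta_k=e^{itM_k-t^2v_k/2}\sum_{n<48}A_{k,n}(it)^n .
\]
Then $\Theta_{k+1}$ is the product of $e^{itM_k-t^2v_k/2}$ and
\[
e^{itd_k+t^2(v_k-v_{k+1})/2}\sum_{n<48}A_{k+1,n}(it)^n .
\]
By the tower property, the Taylor polynomial in $t$ of degree $47$ of the last expression has conditional expectation $\sum_{n<48}A_{k,n}(it)^n$ given $\mathcal F_k$. Since $t^2(v_k-v_{k+1})\ll1$, the remainder has $L^1$ norm $\la(|t|l^{-1/4})^{48}\le l^{-4}$. Summing over $k$, we get $|\E\Theta_l-\Theta_0|\la l^{-3}$.

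Here $\Theta_l=e^{itX}$, and $\sum A_{0,n}z^n=\exp\sum_{j\ge3}\kappa_jz^j/j!$. By Proposition \ref{cum}, $|A_{0,n}|\la l^{-3/2}$ for $n\ge5$. Hence $|\Theta_0-\hat\mu(t)|\la l^{-3/2}$. \qed

\subsection{Proof of Lemma \ref{compare}}
Put $F=X_\eps$ and $R=X-F$. By Taylor's formula and \eqref{approx}, it suffices to bound
\[
\E[h'(F)R]=\E\big[(h''(F)\cL F+h'''(F)|DF|^2)\,\cL^{-1}R\big].
\]
By \eqref{approx} again, we only need $\|DF\|_4^2\la\eps^{-1/2}$. Integration by parts gives
\[
\E|DF|^4=-\E\big[F\big(|DF|^2\cL F+2D^2F(DF,DF)\big)\big],
\]
so $\|DF\|_4^2\le\|FU\|_2$ with $U=|\cL F|+2\|D^2F\|$. We have $\|U\|_2\ll\eps^{-1/2}$, and trivially $\|U\|_4\ll l\eps^{-2}\le l^9$. Since $F$ is bounded in every $L^p$, H\"older's inequality and interpolation give $\|FU\|_2\la\eps^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{high}}

\subsubsection{Choice of a direction}
Fix $q_0\ge3$ with $J_{q_0}\ne0$. Write $a=(a'+a'')/\sqrt2$, with $a',a''$ independent standard Gaussian vectors, and put
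\[
V=DY_{q_0}(a'),\qquad v(x)=\langle V,u_x\rangle,\qquad W[g]=\langle DX[g],V\rangle=l\int g'(f_l)\,v\,dx .
\]
We have $\E|V|^2\to w_1^2=q_0\,q_0!\,c_{q_0}$, with $w_1>0$. By isotropy $\E v(x)^2=\E|V|^2/N$, so hypercontractivity gives $\|v(x)\|_p\ll l^{-1/2}$. Let $w=2^{(1-q_0)/2}q_0J_{q_0}c_{q_0}\neq0$. We claim that for each fixed $\delta>0$,
\begin{equation}\label{nd}
\Pr\big(|W[G_\eps]-w|+\big||V|-w_1\big|>\delta\big)\la l^{-3/2}.
\end{equation}

Let $b_1,b_2,\dots$ be further independent standard Gaussian vectors. Put $\xi_i=\langle DX[g],b_i\rangle$ and $\xi_i'=\langle V,b_i\rangle$, where $g$ is smooth and admissible, with $g'$ in every $L^p$. These variables are integrals of admissible functions of several fields, of the type $g'(y)z$. We have $\E W[g]^n=\E\prod_{i\le n}\xi_i\xi_i'$. A joint cumulant containing only one of $\xi_i,\xi'_i$ vanishes, by the symmetry $b_i\mapsto-b_i$. It follows that
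\[
\cum_n(W[g])=\cum(\xi_1,\xi_1',\dots,\xi_n,\xi'_n).
\]
For even $p$, Proposition \ref{cum} therefore gives
\[
\|W[g]-\E W[g]\|_p\la l^{-1/2}\|g'\|_{4p}.
\]
The same argument gives $\||V|^2-\E|V|^2\|_p\la l^{-1/2}$.

Take $\eps_0=l^{-1/2+\gamma}$, with $\gamma>0$ arbitrarily small. Then $\E W[G_{\eps_0}]\to w$ and $\|G_{\eps_0}'\|_{4p}\ll l^{1/2-\gamma}$. So the probability in \eqref{nd}, with $\eps_0$ in place of $\eps$, decays faster than any power of $l$.

It remains to treat $g=G_\eps-G_{\eps_0}$. Regularity gives $\|g\|_2^2\ll\eps_0$, and $\|g\|_4\ll1$. Conditionally on $a'$, expand
\[
g(f_l(x))=\sum_j\alpha_j(x)H_j(\langle a'',u_x\rangle)/\sqrt{j!}.
\]
For $j\ge6$, the component of $W[g]$ of degree $j-1$ in $a''$ has conditional variance at most
\[
2jl^2\max\lambda_{j-1}\int\alpha_j^2v^2dx\ll\int\alpha_j^2v^2dx .
\]
The sum of these components has second moment $\ll\E[v(x)^2g(f_l(x))^2]\la\eps_0/l$, by H\"older's inequality and interpolation.

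The components of degree at most $4$ add up to $\langle U,V\rangle$, where $U$ is the corresponding projection of $DX[g]$. The $q$th chaos component of $X[g]$ has variance $O((q\eps_0^2)^4)$, so
\[
\E|U|^2\ll\sum_qq\,(q\eps_0^2)^4\,2^{1-q}\sum_{j\le4}\binom{q-1}j\ll\eps_0^8 .
\]
Chebyshev's inequality now proves \eqref{nd}, since $\gamma$ is arbitrary.

\subsubsection{Integration along the direction}
Write $a''=b+\zeta V/|V|$, with $b\perp V$. Then $\zeta$ is standard Gaussian and independent of $(a',b)$. Conditionally on $(a',b)$, we have $X_\eps=\Phi(\zeta)$ for a smooth function $\Phi$, and
\[
\Phi^{(K)}(\zeta)=l(\sqrt2|V|)^{-K}\int G_\eps^{(K)}(f_l)\,v^Kdx\qquad(K\ge1).
\]
By \eqref{nd} we may restrict to the event $\Omega_0=\{|V|\ge w_1/2\}$. With $w_0=w/(\sqrt2w_1)$, we have for every fixed $\delta>0$
\begin{equation}\label{two}
\Pr(|\Phi'(\zeta)-w_0|>\delta)\la l^{-3/2},\qquad \E\big[|\Phi^{(K)}(\zeta)|1_{\Omega_0}\big]\ll l^{1-\eta K}\nu^K .
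\end{equation}
Fix $K\ge k+2$ so large that the last bound is at most $l^{-2}\nu^{K-1}$. This is possible because $\nu\le l^4$.

Consider the intervals $[(j-1)/\nu,(j+1)/\nu]$, for integers $|j|\le\nu\log l$. Since $\nu\ge l^\eta$, on each of them $\varphi$ varies by a bounded factor and $|\varphi^{(i)}|\ll\nu^i\varphi$. Call an interval \emph{good} if $|\Phi'-w_0|\le\delta$ on at least half of it and the mean of $|\Phi^{(K)}|$ over it is at most $\delta\nu^{K-1}$. By \eqref{two} and Markov's inequality, the other intervals have expected total Gaussian measure $\la l^{-3/2}$.

On a good interval, the function $s\mapsto\Phi'((j+s)/\nu)-w_0$ is within $O(\delta)$, in $C^{K-2}[-1,1]$, of a polynomial of degree at most $K-2$. That polynomial is $O(\delta)$ on half of $[-1,1]$. By the Remez inequality, all its coefficients are $O(\delta)$. Taking $\delta$ small in terms of $K$ and $w_0$, we get on good intervals
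\[
|\Phi'|\ge|w_0|/2,\qquad|\Phi^{(i+1)}|\ll\nu^i\quad(0\le i\le k).
\]

Let $\chi\ge0$ be smooth and supported in $[-1,1]$, with $\sum_j\chi(\cdot-j)=1$. Put $\omega(z)=\varphi(z)\sum_{j\text{ good}}\chi(\nu z-j)$ on $\Omega_0$, and $\omega=0$ otherwise. Then $0\le\omega\le\varphi$ and $\E\int(\varphi-\omega)\la l^{-3/2}$. Integrating by parts $k$ times gives $|\int h^{(k)}(\Phi)\,\omega|\ll\nu^k\|h\|_\infty$. This proves the first assertion.

For the second, let $\eps'<\eps$ and write $X_{\eps'}=(\Phi+r)(\zeta)$. Let $h$ be continuous with $|h|\le1$, and let $\tilde h$ be a primitive of $h$. Then
\[
h(\Phi+r)-h(\Phi)=\frac{\big(\tilde h(\Phi+r)-\tilde h(\Phi)\big)'-h(\Phi+r)\,r'}{\Phi'} .
\]
After one integration by parts, the integral of this against $\omega$ is $\ll\int(\nu|r|+|r'|)\varphi$. By \eqref{approx}, the expectation is $\ll\nu\eps^{3/2}+\eps^{1/2}\ll\eps^{1/2}$. Now let $\eps'\to0$. \qed

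\subsection{Concluding the proof of Theorem \ref{general}(iii)}
Fix $0<\eta<1/20$, and let $h$ be continuous with $|h|\le1$. Let $\psi$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_M=M\psi(M\cdot)$ and $h_M=h*\psi_M$. Then $\|h_M^{(j)}\|_\infty\ll M^j$. For each $k\ge2$, $h-h_M$ is the $k$th derivative of a function bounded by $O(M^{-k})$, because $(1-\hat\psi(t))/t^k$ is the Fourier transform of an integrable function.

Let $M_0=l^{2\eta}$, and choose $M_*\in[l^3,2l^3)$ of the form $2^jM_0$. Decompose
\[
h=h_{M_0}+\sum_{M=2^jM_0<M_*}(h_{2M}-h_M)+(h-h_{M_*}).
\]
We treat the three parts in turn, with $k$ large in terms of $\eta$.

By Lemma \ref{low}, $\psi_{M_0}*(\mathrm{Law}(X)-\mu)$ is uniformly $\la M_0l^{-3/2}$. Its $L^1$ norm outside $[-l^\eta,l^\eta]$ is $O(l^{-2})$, since all moments of $X$ are bounded. Also $\int(h-h_{M_0})d\mu=O(l^{-2})$. Hence $|\E h_{M_0}(X)-\int h\,d\mu|\la l^{-3/2+3\eta}$.

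For each of the $O(\log l)$ middle terms take $\eps=l^{-1/2+2\eta}/M$, so that $\nu=Ml^{-\eta}$. Lemmas \ref{compare} and \ref{high} give
\[
|\E(h_{2M}-h_M)(X)|\la(M\eps)^3+l^{-3/2}+l^{-\eta k}\ll l^{-3/2+6\eta}.
\]

For the last term take $\eps=l^{-3}$. The two assertions of Lemma \ref{high} give $|\E(h-h_{M_*})(X)|\la l^{-3/2}$.

As $\eta$ is arbitrary, the expansion is proved. The bound on $k_3$ is in Proposition \ref{cum}. To compute $k_4$, note that $xH_q'=qH_q+q(q-1)H_{q-2}$, so
\begin{equation}\label{euler}
\langle a,DY_q\rangle=qY_q+q(q-1)Y_{q-2},\qquad\text{with }Y_0:=l,\ Y_1=0 .
\end{equation}
For polynomial $G$, integration by parts then gives
\[
B_l=\E[X\langle a,DX\rangle]=\sum_{q\ge2}\frac{J_q(qJ_q+J_{q+2})}{q!}\,l^2m_q .
\]
Since $l^2m_q\ll1/q$ for $q\ge5$, both $B_l$ and this series are continuous in $G\in L^4$. So the identity extends to our $G$. The same bound gives $B_l/\sigma^2\to\beta$ by dominated convergence, and Proposition \ref{cum4} yields $lk_4\to3\beta^2$. The last claim of (iii) follows because $H_3$ and $H_4$ are linearly independent. \qed

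\section{The exact rates for $J_2\ne0$ or $J_4\ne0$}\label{s:24}

Put $X=X[G]$, $\sigma^2=\Var X$, $F=X/\sigma$ and $\Gamma=\langle DF,-D\cL^{-1}F\rangle$, so that $\E\Gamma=1$. Write $X_{>Q}$ for the part of $X$ in the chaoses of order greater than $Q$. For bounded continuous $h$, the Stein equation $\phi'(x)-x\phi(x)=h(x)-\E h(Z)$ has a $C^1$ solution $\phi_h$ with $\|\phi_h\|_\infty+\|\phi_h'\|_\infty\ll\|h\|_\infty$. For bounded $U$ with $DU\in L^2$, integration by parts gives
\begin{equation}\label{stein}
\E[(h(F)-\E h(Z))U]=\E[\phi_h'(F)(1-\Gamma)U]-\E[\phi_h(F)\langle DU,-D\cL^{-1}F\rangle].
\end{equation}
Taking $U=1$ shows that $\Delta_l(G)\ll\E|\Gamma-1|$. We also recall that $\E\phi_h(Z)=-\E[Zh(Z)]$ and $\E[Z\phi_h'(Z)]=-\frac13\E[h(Z)H_3(Z)]$.

Suppose that, uniformly over continuous $h$ with $|h|\le1$,
\begin{equation}\label{crit}
\E[h(F)(\Gamma-1)]=\delta_l\,\E[Zh(Z)]+o(r_l).
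\end{equation}
Applying this to $\phi_h'$, and using \eqref{stein} with $U=1$, we obtain $\Delta_l(G)=\frac{e_3}6|\delta_l|+o(r_l)$. So it suffices to establish \eqref{crit}.

\begin{proof}[Proof of Theorem \ref{general}(i)]
Here $\sigma^2\sim J_2^2l/4$ and $DY_2=2la/N$. By \eqref{mq} and \eqref{sq}, $\|D(X-\frac{J_2}2Y_2)\|_2^2\ll\log l$, and $\|DX_{>Q}\|_2\to0$ as $Q\to\infty$, uniformly in $l$. For fixed $q\ne2,4$, \eqref{euler} gives $\|\langle DY_2,DY_q\rangle\|_2\ll\sqrt{\log l}$. Up to an error $o(\sqrt l)$ in $L^1$, only the pairs of chaoses $(2,2)$, $(2,4)$ and $(4,2)$ therefore contribute to $\sigma^2(\Gamma-1)$. By \eqref{euler},
\[
\sigma^2(\Gamma-1)=\Big(\frac{J_2^2}4+\frac{J_2J_4}{48}\Big(\frac12+\frac14\Big)12\Big)Y_2+o_{L^1}(\sqrt l).
\]
Since $Y_2=2\sigma F/J_2+o_{L^1}(\sqrt l)$, we get
\[
\Gamma-1=\delta_lF+o_{L^1}(l^{-1/2}),\qquad |\delta_l|=\Big|1+\frac{3J_4}{4J_2}\Big|\,l^{-1/2}.
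\]
In particular $\Delta_l(G)\to0$. As $\E F^2=1$, it follows that $\E[Fh(F)]\to\E[Zh(Z)]$ uniformly in $h$. This is \eqref{crit} with $r_l=l^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
Normalize $J_4=24$, so that $X=Y_4+X'$ with $\|DX'\|_2\ll1$. Put $\ell=\log l$; then $\sigma^2\sim36\ell/\pi^2$. Define $U_0=Y_4$, and for $j=1,2,3$ define centred variables $U_j$ and constants $\mu_j$ by
\[
\tfrac14\langle DY_4,DU_{j-1}\rangle=\mu_j+U_j .
\]

The chaos kernels of $\mu_j+U_j$ are combinations of connected contractions of $j+1$ copies of $T_4$. If two copies share one or three indices, the contraction has norm $\la l^{-1/2}$, by Lemma \ref{tens}(b). Apart from the constant $\mu_1$, the other contractions are paths or cycles of double edges. Let $A$ be the $(2,2)$ flattening of $T_4$, whose nonzero eigenvalues are the $l\lambda_2(L)\le1$. A path has squared norm $\tr A^{2j+2}$, and a cycle has value $\tr A^{j+1}$ with $j\ge2$. Both are bounded, by Lemma \ref{leg}. So $\mu_3\ll1$, and $U_j$ and $DU_j$ are bounded in every $L^p$ for $j=1,2,3$. Moreover
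\[
\mu_2=\tfrac12\E Y_4^3=864\tr A^3\to108s_4/\pi^3 .
\]
For fixed $q\ge3$, $q\ne4$, every kernel of $\langle DU_1,DY_q\rangle$ contains a contraction of $T_4$ with $T_q$, and so tends to zero. Together with \eqref{sq}, this gives
\begin{equation}\label{cross}
\E|\langle DU_1,D\cL^{-1}X'\rangle|\to0 .
\end{equation}

Next we show that
\begin{equation}\label{gam}
\sigma^2(\Gamma-1)=U_1+O_{L^1}(\ell^{-5/8}).
\end{equation}
Let $Q=\ell^6$ and $Q'=\ell^{9/10}$. Regularity and \eqref{sq} give $\|DX_{>Q}\|_2\ll\ell^{-3/2}$ and $\|D\cL^{-1}X_{>Q'}\|_2\ll\ell^{-9/8}$. Since $\|DX\|_2\ll\ell^{1/2}$, we may truncate the two factors of $\sigma^2\Gamma$ at $Q$ and $Q'$ respectively. For $q\le Q$ and $p\le Q'$ we use
\[
\langle DY_q,DY_p\rangle=\sum_{r\ge1}r\,r!\binom pr\binom qrI_{p+q-2r}(T_p\otimes_rT_q).
\]
After division by $\sqrt{p!\,q!}$, the $r$th term has $L^2$ norm at most
\[
(p+q)^{4p}\|T_p\otimes_rT_q\|\le l^{o(1)}\|T_p\otimes_rT_q\|.
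\]
By Lemma \ref{tens}(b), the nonconstant terms with $(p,q)\ne(4,4)$ contribute $\la l^{-1/2}$ in total. This proves \eqref{gam}, and in particular $\E|\Gamma-1|\ll1/\ell$.

Apply \eqref{stein} to $U_j$ truncated at $\pm\ell^{1/4}$, for $j=1,2$. Removing the truncation costs less than any power of $1/\ell$. Thus
\[
\E[h(F)U_j]=-\sigma^{-1}\E\big[\phi_h(F)\big(\mu_{j+1}+U_{j+1}-\langle DU_j,D\cL^{-1}X'\rangle\big)\big]+O(\ell^{-3/4}).
\]
For $j=2$ this shows that $\E[h(F)U_2]\to0$ uniformly in $h$. Use this fact, for the function $\phi_h$, together with \eqref{cross} in the case $j=1$. Since $\Delta_l(G)\to0$, we get
\[
\E[h(F)U_1]=\sigma^{-1}\mu_2\,\E[Zh(Z)]+o(\ell^{-1/2}).
\]
By \eqref{gam}, \eqref{crit} holds with $\delta_l=\mu_2/\sigma^3\sim\frac12s_4\ell^{-3/2}$ and $r_l=\ell^{-3/2}$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Polyspectra}
\begin{proof}[Proof of Theorem \ref{main}]
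The cases $q=2,4$ are contained in Theorem \ref{general}(i),(ii). For the other $q$, part (iii) applies with $\beta=q$, so $lk_4\to3q^2$. It remains to show that $lk_3\to s_q$. For odd $q$ we have $k_3=0$. For $q=2k\ge6$,
\[
\cum_3(Y_q)=\frac{q!^3}{k!^3}\,l^3\iint\big(P_l(\langle x,y\rangle)P_l(\langle x,z\rangle)P_l(\langle y,z\rangle)\big)^kdy\,dz
\]
for any fixed $x$. By Young's inequality with exponents $3/2$ and \eqref{martin}, the region where $d(x,y)$ or $d(x,z)$ exceeds $R/l$ contributes $O(l^{-4}R^{-1/6})$ to the integral. In the remaining region each of $y,z$ is near $x$ or $-x$. Rescale by $l$, and use the locally uniform limit $P_l(\cos(t/l))\to\mathcal J_0(t)$ \cite{Sz}. Letting $R\to\infty$, we find that $l^4$ times the integral tends to $(2\pi)^{-2}$ times the integral in the definition of $s_q$. Finally divide by $(\Var Y_q)^{3/2}\to(q!\,c_q)^{3/2}$.
\end{proof}

In particular $\cum_4(h_{l;q})\sim3(q\,q!\,c_q)^2\,l^{-5}$ for $q\ge5$. The order $l^{-5}$ was conjectured in a footnote of \cite[Section 2]{MW}.

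\subsection{Excursion areas and the Defect}
For $G=1_{[z,\infty)}$ we have $J_q=H_{q-1}(z)\varphi(z)$. If $z\ne0$, Theorem \ref{general}(i) gives
\[
\Delta_l(1_{[z,\infty)})=\frac{e_3}{24}\,|3z^2-5|\,l^{-1/2}+o(l^{-1/2}).
\]
This settles, on $\mathbb S^2$, the case of indicator functions raised in \cite{CGR}. The remaining level $z=0$ is equivalent to the Defect.

\begin{proof}[Proof of Theorem \ref{defect}]
The function $\operatorname{sign}$ is odd, so $J_2=J_4=0$ and $k_3=0$. It is regular, since $J_q^2/q!\ll q^{-3/2}$. The variable $X[\operatorname{sign}]$ depends only on $a/|a|$, so it is independent of $|a|$. Hence $B_l=0$, and Proposition \ref{cum4} gives $|k_4|\la l^{-3/2}$. Now apply Theorem \ref{general}(iii).
\end{proof}

\section{Appendix}

We use Martin's inequality \cite{Mar}
\begin{equation}\label{martin}
|P_l(\cos\theta)|\le\big(1+l(l+1)\sin^2\theta\big)^{-1/4}.
\end{equation}
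It gives $\int_{-1}^1|P_l|^p\ll l^{-2}$ for each $p>4$, and $\int_{-1}^1|P_l|^q\ll1/(ql^2)$ uniformly in $q\ge5$.

Write $[i,j,k]=\frac12\int_{-1}^1P_iP_jP_k$, the square of a Wigner $3j$ coefficient. It vanishes unless $s=(i+j+k)/2$ is an integer and $i,j,k\le s$. In that case (see \cite{VMK})
\begin{equation}\label{3j}
[i,j,k]=\frac{\gamma_{s-i}\gamma_{s-j}\gamma_{s-k}}{(2s+1)\gamma_s},\qquad\gamma_n=4^{-n}\binom{2n}n=|P_{2n}(0)|\asymp(n+1)^{-1/2}.
\end{equation}
Also $\sum_k(2k+1)[i,j,k]=1$.

\begin{proof}[Proof of Lemma \ref{leg}]
For $q\ne3$, use $\lambda_q(L)\le\frac12\int|P_l|^q$. For $q=3$ and $L\ge l/2$, use H\"older's inequality and the asymptotics of $m_4$. Next,
\[
\lambda_3(L)=\sum_K(2K+1)[l,l,K]\,[l,L,K].
\]
Suppose $L\le l/2$ or $3l/2\le L\le2l$. Only $l/2\le K\le2l$ contribute. By \eqref{3j}, the first bracket is $O(l^{-2})$ when $K\le3l/2$, and the second is $O(l^{-2})$ when $K>3l/2$. So $\lambda_3(L)\ll l^{-2}$ for these $L$, which completes the first assertion.

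For $|L-l|\le l/2$ we have $\lambda_2(L)=[l,l,L]\ll l^{-2}$, and $\lambda_2(L)=0$ for $L>2l$. Hence $\sum(2L+1)\lambda_2\lambda_3^2\ll l^{-4}+l^{-2}m_6\ll l^{-4}$.

Finally, \eqref{3j} shows that $l\lambda_2(L)\to P_L(0)^2/2$ for fixed $L$. It also gives $l\lambda_2(L)\ll1/(L+1)$ for $L\le l$, and $l\lambda_2(L)\ll(l(2l-L+1))^{-1/2}$ for $l\le L\le2l$. The second range contributes $O(l^{-1/2})$ to $\sum(2L+1)(l\lambda_2)^3$. Dominated convergence applies in the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
\emph{Step 1.} Fix $R$, and suppose that $A$ lies within distance $R/l$ of a point $x$, which we take as the north pole. Since $u_{-y}=u_y$, we may assume that $A$ is in the northern hemisphere. Let $(\xi_m)_{|m|\le l}$ be the coordinates of $\xi\in\cH_A$ in the basis of complex spherical harmonics. We claim that
\begin{equation}\label{modes}
|\xi_m|\le C_{n,R}\,(2/e)^{|m|}\,|\xi| .
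\end{equation}
This is trivial for bounded $l$. For $z\in\mathbb C^2$ with $|z|<R+1$, and small $h\in\mathbb C$, put
\[
\epsilon_m(z,h)=\int_0^{2\pi}\Big(\sqrt{1-h^2(z_1^2+z_2^2)}+ih(z_1\cos t+z_2\sin t)\Big)^{1/h}e^{-imt}\frac{dt}{2\pi}.
\]
The power extends holomorphically across $h=0$, and is bounded for $|\operatorname{Im}t|\le1$. Shifting the contour gives $|\epsilon_m|\ll e^{-|m|}$.

Let $z$ be real and $y=(z/l,\sqrt{1-|z|^2/l^2})$. By Laplace's integral for the associated Legendre functions, $\epsilon_m(z,1/l)=w_m(u_y)_m$, where $w_m$ does not depend on $y$ and
\[
|w_m|^2=\frac{l!^2}{(l+m)!\,(l-m)!}\in[4^{-|m|},1].
\]

Consider the holomorphic maps $E_m=(\epsilon_m(z^{(j)},h))_{j\le n}$ near a point $(z^{(1)},\dots,z^{(n)},0)$. The ring of germs is Noetherian, so the module generated by all the $E_m$ is generated by those with $|m|\le M$, for some $M$. We use Cartan's theorem on division with bounds \cite[Chapter II, Section D]{GR}. It states that, given finitely many holomorphic maps into $\mathbb C^n$ on a neighbourhood $\mathcal U$ of a point, there are a smaller neighbourhood $\mathcal U'$ and a constant $C$ with the following property. Every holomorphic $E$ on $\mathcal U$ whose germ lies in the module they generate is a combination of them on $\mathcal U'$, with coefficients bounded by $C\sup_{\mathcal U}|E|$.

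Thus $E_m=\sum_{|k|\le M}\alpha_{mk}E_k$, with $|\alpha_{mk}|\ll e^{-|m|}$, on a neighbourhood independent of $m$. By compactness, such a representation holds with uniform constants for all real $|z^{(j)}|\le R$ and all small $h$. Take $h=1/l$ and pair it with the coefficient vector of $\xi=\sum_jt_ju_{y_j}$. We get $|w_m\xi_m|\ll e^{-|m|}\sum_{|k|\le M}|\xi_k|$, which proves \eqref{modes}.

\emph{Step 2.} The orthonormal Jacobi polynomials with $\alpha,\beta\ge0$ satisfy \cite{NEM}
\[
(1-t)^{\alpha+1/2}(1+t)^{\beta+1/2}p_k^{(\alpha,\beta)}(t)^2\le\tfrac{2e}\pi\big(2+\sqrt{\alpha^2+\beta^2}\big).
\]
With $\alpha=|m-m'|$ and $\beta=|m+m'|$, this bounds Wigner's rotation matrices:
\[
|d^l_{mm'}(\theta)|^2\ll\frac{1+|m|+|m'|}{l\sin\theta}.
\]
Suppose $A$ and $B$ lie within $R/l$ of $x$ and $y$ respectively. Summing against \eqref{modes}, we get $\|\Pi_A\Pi_B\|_{op}\le c(R)(l\,d(x,y))^{-1/2}$.

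\emph{Step 3.} Choose $1=R_0<R_1<\dots<R_{n}$ with $c(nR_j)R_{j+1}^{-1/2}\le1/(2n)$. For general $A$, consider its partitions into the components of the relations $d\le R_j/l$. They get coarser as $j$ grows, so two consecutive ones coincide. The parts $A_i$ of that partition have diameter at most $nR_j/l$ and mutual distances greater than $R_{j+1}/l$. By Step 2, $|\sum_i\xi^{(i)}|^2\ge\frac12\sum_i|\xi^{(i)}|^2$ for all $\xi^{(i)}\in\cH_{A_i}$. Decompose $B$ in the same way, and apply Step 2 to each pair of parts. This gives $\|\Pi_A\Pi_B\|_{op}\ll(l\,d(A,B))^{-1/2}$. The norm is also at most $1$, and the lemma follows.
\end{proof}

\end{document}
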